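\documentclass[aps,prl,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf r}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Long-Range Larkin-Ovchinnikov Order of Spin Polarized Fermions on Optical Superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional attractive Hubbard model has a Larkin-Ovchinnikov ground state near half filling and at arbitrarily small spin polarization $p$, provided that its nearest-neighbor hopping is suitably modulated. The interaction is uniform and on site, and the modulation can be confined to an arbitrarily small fraction of the bonds. Pairs have off-diagonal long-range order in the thermodynamic limit, with a field that changes sign on equally spaced lines and has no zero-momentum component. A checkerboard density order has the same envelope, so its phase flips exactly on these lines. A second lattice supports any prescribed number of such phases, with pairing wave vector $Q=2\pi p$ and a pair amplitude that stays finite as $p\to0$. These results establish on superlattices the intertwined order that quantum Monte Carlo has indicated for the uniform lattice, where a proof is still lacking.
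\end{abstract}

\maketitle

How a superfluid responds to a magnetization is one of the oldest problems in the theory of competing quantum orders. A spin imbalance pulls apart the two Fermi surfaces on which BCS pairing relies, and the condensate must then make room for unpaired particles.

Fulde and Ferrell \cite{FF} and Larkin and Ovchinnikov (LO) \cite{LO} proposed that it does so by forming pairs of finite momentum. In the LO state the pair field is real and changes sign on nodal lines, where the excess spins collect. Such FFLO states have been sought for decades in solids and ultracold gases. There is indirect evidence in one-dimensional gases \cite{Liao}, and optical lattices are a promising setting in two dimensions \cite{review}.

For the two-dimensional Hubbard model the evidence is computational. It includes mean-field theory \cite{Chiesa} and a diagrammatic Monte Carlo study of the normal-state instability \cite{DiagMC}. Vitali, Rosenberg and Zhang \cite{VRZ} treated the ground state at high density and small polarization, on up to 484 sites. They found pair correlations with nodes, and a checkerboard density pattern whose phase appeared to flip near those nodes. Feng \emph{et al.} \cite{Feng} extended this work to finite temperature and compared it with experiment. These last two studies use finite lattices and control the sign problem by an approximate constraint, so they cannot settle whether the order is truly long ranged.

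Exact results have not reached this regime. Yang's $\eta$-paired states \cite{Yang} have momentum $(\pi,\pi)$. Singh and Scalettar \cite{SS} obtained them as ground states with a single unpaired spin, which means zero polarization in the bulk. Shen and Qiu \cite{SQ} derived pair order from Lieb's theorem \cite{Lieb} on lattices with unequal sublattices, but for balanced spins. Exact pair-density waves are known for interactions projected to flat bands, where the modulation comes from band geometry \cite{QGN}. Recent rigorous work on spin imbalance concerns the translation-invariant BCS functional \cite{LR}.

In this work we prove LO order in the exact ground state at a nonzero density of excess spins. We also prove that the phase flips of the density order coincide with the nodes of the pair field. To our knowledge this is the first proof of either property in a two-dimensional Hubbard model with only on-site interactions. The price is a periodic modulation of the hopping, which pins the nodal lines, and a strong attraction.

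We consider the square-lattice Hamiltonian
\begin{equation}
H=-\sum_{\langle\br\br'\rangle,\sigma}t_{\br\br'}
\big(c^\dagger_{\br\sigma}c_{\br'\sigma}+{\rm h.c.}\big)
+U\sum_\br n_{\br\uparrow}n_{\br\downarrow},
\label{H}
\end{equation}
in units where $U=-1$. The hopping is positive, spin independent and periodic, with a cell of odd width and even height. We work on tori of $L\times L$ cells, with $L\ge4$ even and $N_s$ sites $\br=(x,y)$. The density is $n=(N_\uparrow+N_\downarrow)/N_s$, the polarization is $p=(N_\uparrow-N_\downarrow)/N_s$, and $\Delta_\br=c_{\br\downarrow}c_{\br\uparrow}$.

We say that the lattice has \emph{LO order at polarization $p$} if the following holds, with constants independent of $L$. For all $N_\uparrow,N_\downarrow$ with this polarization and $|1-n|\le p$, the ground state is unique. With $\cos\theta=(1-n)/p$ and $\br\ne\br'$,
\begin{align}
\langle\Delta^\dagger_\br\Delta_{\br'}\rangle&\simeq\sin^2\theta\;\phi(\br)\phi(\br'),\label{pair}\\
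\langle(n_\br-1)(n_{\br'}-1)\rangle&\simeq4\cos^2\theta\,(-1)^{x+y+x'+y'}\phi(\br)\phi(\br'),\label{dens}
\end{align}
up to errors $O(|\br-\br'|^{-2})+O(L^{-2})$. The envelope $\phi$ is real and independent of $n$. It is even under translation by one cell in $y$ and odd under translation by one cell in $x$. Finally,
\begin{equation}
\sigma(x)\phi(\br)\ge c>0,\qquad \sigma(x)={\rm sgn}\sin\big[Q(x-\tfrac32)\big],\qquad Q=2\pi p.
\label{sign}
\end{equation}
Write $\hat\phi(\mathbf q)=N_s^{-1}\sum_\br\phi(\br)e^{-i\mathbf q\cdot\br}$. By Eq.~\eqref{pair}, the number of pairs condensed at momentum $\mathbf q$ is $N_s\sin^2\theta\,|\hat\phi(\mathbf q)|^2+o(N_s)$. For $|1-n|<p$, Eq.~\eqref{sign} makes this macroscopic at $(\pm Q,0)$. There is no condensate at $\mathbf q=0$, because $\phi$ is odd.

\begin{theorem}
Let $d\ge5$ be odd and $w\ge2$ even. There is a lattice with a $d\times w$ cell that has LO order at $p=1/(2d)$. Its hopping takes a single value on all but a fraction $1/d+1/(2w)$ of the bonds.
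\end{theorem}

\begin{theorem}
For every $k\ge1$ there is a single lattice that has LO order at each of the polarizations $p=1/(2\cdot3^{j+1})$, $j=1,\dots,k$, with Eq.~\eqref{sign} holding on at least two thirds of the sites. In each case
\begin{equation}
|\hat\phi(\pm Q,0)|>0.09 .
\end{equation}
For $j\ge2$, every Fourier component with $q_x\ne\pm Q$ is smaller than this one.
\end{theorem}

The nodes are caused by the polarization. At $p=0$ the ground state of Eq.~\eqref{H} has a positive coefficient matrix $W$ in the basis of up and down configurations \cite{Lieb}. Hence $\langle\Delta^\dagger_\br\Delta_{\br'}\rangle={\rm Tr}\,(WAWA^{T})\ge0$ on the same lattices, where $A$ is the matrix of $c^\dagger_\br c_{\br'}$ for one spin species.

Our method starts from the particle-hole transformation that relates FFLO states to stripes \cite{MS}. Set $c_{\br\uparrow}=(-1)^{x+y}a^\dagger_{\br\uparrow}$ and $c_{\br\downarrow}=a_{\br\downarrow}$. Up to a constant in each sector, $H$ becomes the Hubbard model with the same hopping, repulsion $+1$, and $(1-p)N_s$ particles. In terms of the spin $\bS_\br$ of the $a$ fermions,
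\begin{equation}
\Delta_\br=-(-1)^{x+y}S^+_\br,\qquad n_\br-1=-2S^z_\br .
\label{map}
\end{equation}
From now on, spin, particle number and SU(2) refer to these fermions. As in Ref.~\cite{SQ}, long-range order will follow from a macroscopic total spin. Lieb's theorem cannot supply it, since the system is doped. We obtain it instead by coupling finite cells weakly, as in Ref.~\cite{TK}, and controlling all orders in the coupling.

Let each cell $i$ carry a copy $h_i\ge0$ of a number-conserving, SU(2)-invariant Hamiltonian. Assume that its kernel, with projector $P_i$, is one multiplet of spin $S>0$ and definite particle number. Let $V_{ij}$ be a periodic spin-independent hopping between nearest-neighbor cells, and let $V'$ be any such hopping of finite range. The second-order exchange is
\begin{equation}
K_{ij}=-P_iP_jV_{ij}(h_i+h_j)^{-1}V_{ij}P_iP_j .
\end{equation}

\begin{lemma}
Suppose that each $K_{ij}$, on the range of $P_iP_j$, takes its lowest eigenvalue only at total spin $2S$. For all $\eps>0$ below a threshold independent of $L$, the ground space of $\sum h_i+\eps\sum V_{ij}+\eps^3V'$ is one multiplet of spin $SL^2$, with the same particle number as at $\eps=0$. In its highest-weight state, one-cell expectation values change by $O(\eps)$, and connected correlations of even operators decay faster than any power, uniformly in $L$.
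\end{lemma}

The proof adapts the stability theory of gapped phases \cite{BHM} to a gapless ferromagnet, whose stability in flat-band models was studied by Tasaki \cite{Tasaki}. Call an even operator \emph{quasi-local of size $\eta$} if its norm is $O(\eta)$ and, for every $\ell$, it lies within $C_\ell\,\eta\rho^{-\ell}$ of an operator supported within distance $\rho$ of a given cell. We use two standard consequences of the Lieb-Robinson bound \cite{flow}, which also hold for fermions \cite{NSY}. In both, $\mathcal H$ is a sum of bounded, exponentially localized terms, and $f$ decays faster than any power.

(A) The average $\int f(u)e^{iu\mathcal H}Oe^{-iu\mathcal H}du$ is quasi-local, with the size of $O$ up to a constant. By Duhamel's formula, adding exponentially localized terms of size $\eta\le1$ to $\mathcal H$ changes the average by $O(\eta)$ times that size.

(B) A nondegenerate ground state of $\mathcal H(s)$, $0\le s\le s_0\le1$, with a uniform gap is transported by a unitary flow $\mathcal U(s)$. The generator is such an average of $\partial_s\mathcal H$, with $f$ depending only on the gap bound. If the terms of $\partial_s\mathcal H$ have size $\eta\le1$, then $\mathcal U^\dagger O\,\mathcal U-O$ has $O(\eta)$ times the size of $O$.

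\emph{Proof of Lemma 1.} Put $H_0=\sum h_i$, and let $\Omega$ be the product of the highest-weight vectors of the cells. Let $\Pi_{ij}$ project on the spin-$2S$ multiplet in the range of $P_iP_j$, and put $F=\sum_{\langle ij\rangle}(1-\Pi_{ij})$.

We first make two Schrieffer-Wolff rotations. Since $P_iP_jV_{ij}P_iP_j=0$, conjugation by $e^{\eps A}$, with
\[
A=\sum_{\langle ij\rangle}(h_i+h_j)^{-1}V_{ij}P_iP_j-{\rm h.c.},
\]
reduces the first-order terms to $(1-P_iP_j)V_{ij}(1-P_iP_j)$. Each second-order term $Y$ acts on a set $X$ of two or three cells. Let $P_X=\prod_{i\in X}P_i$. For two cells $P_XYP_X=K_{ij}$. For three cells $P_XYP_X=0$, because $Y$ changes the particle numbers of the end cells. A second rotation, generated by $\eps^2\sum_Y[(\sum_{i\in X}h_i)^{-1}(1-P_X)YP_X-{\rm h.c.}]$, removes the off-diagonal parts of the $Y$. The Hamiltonian becomes $H_1+R$, with
\[
H_1=H_0+\eps^2\sum K_{ij}+\sum D_X,\qquad D_X=(1-P_X)D_X(1-P_X),\qquad\|D_X\|=O(\eps).
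\]
Here $R$ is a sum of exponentially localized terms of size $O(\eps^3)$, and all terms conserve spin and particle number. Now $H_1\Omega=E_1\Omega$ and $1-P_X\le C\sum_{i\in X}h_i$. The hypothesis on $K_{ij}$ therefore gives, for small $\eps$,
\begin{equation}
H_1-E_1\ge\tfrac12H_0+c\,\eps^2F .
\label{H1}
\end{equation}

Next we open a gap with an auxiliary field $B=\gamma\sum_i(S-S^z_i)$. Fix $\gamma>0$ so small that $\frac12H_0+B$ has the unique ground state $\Omega$, with a gap $\gamma_0$. Set $H(s)=H_1+sR$, and suppose that $H(s)+B$ has a gap of at least $\gamma_0/2$ for $0\le s\le s_0$. Let $\mathcal U(s)$ be the flow in (B). Since $B$ commutes with $H(s)$ and $R$, it drops out of the generator. Thus $\mathcal U$ commutes with SU(2) and with the particle number.

Split $H(s)$ into symmetric terms attached to the cells. Let $g_i(s)$ be their averages under $H(s)+B$, with an even real weight of integral one whose Fourier transform is supported in $(-\gamma_0/2,\gamma_0/2)$. Then $\sum g_i(s)=H(s)$, and the ground state $\mathcal U\Omega$ is an eigenvector of every $g_i(s)$. Again $B$ drops out. Consequently
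\[
\mathcal U^\dagger H(s)\,\mathcal U=H_1+\sum_iW_i+{\rm const},\qquad
W_i=\mathcal U^\dagger g_i(s)\,\mathcal U-g_i(0)-{\rm const},
\]
where the constants are chosen so that $W_i\Omega=0$. Each $W_i$ is SU(2) invariant, and by (A) and (B) it has size $O(\eps^3)$.

We claim that
\begin{equation}
\sum_iW_i\ge-C\eps^3F .
\label{rel}
\end{equation}
Approximate $W_i$, within $\eta_\rho=C_\ell\,\eps^3\rho^{-\ell}$, by a self-adjoint $W^{(\rho)}$ supported in the square of radius $\rho\ge1$ around $i$. By averaging over rotations we may take it SU(2) invariant. Let $\Pi_\rho$ project on the multiplet of maximal spin in the product of the kernels in this square. By Schur's lemma,
\[
\|W^{(\rho)}\Pi_\rho\|=\|W^{(\rho)}\Omega\|\le\eta_\rho .
\]
So $Z_\rho=(1-\Pi_\rho)W^{(\rho)}(1-\Pi_\rho)$ lies within $3\eta_\rho$ of $W_i$. Since $\Pi_\rho\le\Pi_{\rho-1}$, the difference $Z_\rho-Z_{\rho-1}$ annihilates the range of $\Pi_\rho$. Telescoping gives
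\[
W_i\ge-C_\ell'\,\eps^3\sum_{\rho\ge1}\rho^{-\ell}(1-\Pi_\rho).
\]

Moreover $1-\Pi_\rho\le C\rho^6F_\rho$, where $F_\rho$ is the part of $F$ inside the square. Indeed, both sides commute with all $P_j$, and $F_\rho\ge1$ if a cell of the square is excited. Otherwise, represent each cell by $2S$ symmetrized spins $\frac12$. Then $1-\Pi_\rho$ is at most the sum of $1-\pi$ over the $O(\rho^4)$ transpositions $\pi$ of two spins, since this sum equals $S_{\max}(S_{\max}+1)-\bS^2$. A transposition between different cells is a product of $O(\rho)$ transpositions between neighboring cells. Hence $\|(1-\pi)\psi\|\le C\rho\|F_\rho^{1/2}\psi\|$, which gives the bound. Summing over $i$ and $\rho$ with $\ell=10$ proves Eq.~\eqref{rel}.

For small $\eps$, Eqs.~\eqref{H1} and \eqref{rel} yield
\begin{equation}
\mathcal U^\dagger H(s)\,\mathcal U-E(s)\ge\tfrac12H_0+\tfrac12c\,\eps^2F,
\label{final}
\end{equation}
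where $E(s)$ is chosen so that the left side annihilates $\Omega$. Adding $B$ shows that the gap of $H(s)+B$ is in fact at least $\gamma_0$. The gap is continuous in $s$ on each finite torus, and the constants do not depend on $s_0$, so we may take $s_0=1$. The kernel of $F$ is the multiplet of $\Omega$, and Eq.~\eqref{final} identifies the ground space as its image. The remaining statements hold because this image is obtained from a product state by three quasi-local unitaries, each of which changes local operators by $O(\eps)$. \eop

We now apply Lemma 1 to Eq.~\eqref{H}. Both of our lattices contain \emph{dimers}, which are bonds of hopping $T\in(0,\frac18]$. Each dimer lies within a cell, and no two are adjacent. Every other bond has hopping $t\,\tau_{\br\br'}$ with $\tau_{\br\br'}>0$. This is multiplied by $\eps$ if the bond joins nearest-neighbor cells, and by $\eps^3$ if it joins diagonal ones.

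Introduce a chemical potential $\mu\in(0,\frac12)$ for the $a$ fermions, which acts as a Zeeman field on the atoms. At $t=0$ a site outside the dimers holds one particle. A dimer holds one particle in its bonding orbital if
\[
\mu<\mu_c(T)=T-\tfrac12\big(\sqrt{1+16T^2}-1\big),
\]
and a two-particle singlet if $\mu>\mu_c(T)$. The function $\mu_c$ is positive and increasing on $(0,\frac18]$, and we always choose $\mu\neq\mu_c(T)$. In the first case the dimer contains one excess atom, and we call it \emph{polarized}. It will act as a $\pi$ junction for the pairs, much like a singly occupied impurity level \cite{SK}.

At order $t^2$ we obtain a Heisenberg model $t^2\sum J_{vv'}\bS_v\cdot\bS_{v'}$. It has one spin $\frac12$ on each polarized dimer and on each site outside the dimers. Bonds to singlet dimers add only constants. Between two sites, $J=4\tau^2$.

For a site $0$ next to a polarized dimer $1,2$, one hop takes the triplet to $|12\rangle/\sqrt2$, at energy cost $T$. It takes the singlet to $|00\rangle+|11\rangle+|12\rangle/\sqrt2$, in terms of normalized singlet configurations. The states $|00\rangle$ and $(|11\rangle-|22\rangle)/\sqrt2$ cost $1+T$. On $|12\rangle$ and $(|11\rangle+|22\rangle)/\sqrt2$ the cost matrix is $\big(\begin{smallmatrix}T&-2T\\-2T&1+T\end{smallmatrix}\big)$. Therefore
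\[
\frac{J}{\tau^2}=\frac{1+6T}{2T(1-3T)}+\frac{3}{2(1+T)}-\frac1{2T}
=\frac{9}{2(1-3T)}+\frac{3}{2(1+T)}>0 .
\]

\begin{lemma}
Suppose that the Heisenberg model of one cell has a single ground multiplet, of spin $S>0$, and that the cell contains $2S$ polarized dimers. Let $p$ be their number per site, and let $m_0(v)=\langle S^z_v\rangle$ in the highest-weight state. Suppose that
\begin{equation}
\sum J_{vv'}m_0(v)m_0(v')<0
\label{ferro}
\end{equation}
for the bonds between any two nearest-neighbor cells, with $\eps$ omitted from $J_{vv'}$. Given $\delta>0$, take first $t$ and then $\eps$ small enough. Then the ground state is unique for $|1-n|\le p$, and Eqs.~\eqref{pair} and \eqref{dens} hold with $\phi=-(-1)^{x+y}m(\br)$. The function $m$ is cell periodic and $|m-m_0|\le\delta$. Here $m_0$ is shared equally between the sites of a polarized dimer and is zero on other dimers.
\end{lemma}

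\emph{Proof.} Let $h_i$ be the Hubbard Hamiltonian of a cell, including $\mu$, minus its ground-state energy. By finite-dimensional perturbation theory, for small $t>0$ its kernel is one multiplet of spin $S$. As $t\to0$ this multiplet converges to that of the Heisenberg model.

The resolvent in $K_{ij}$ acts only in sectors with changed cell particle numbers, where it is continuous at $t=0$. So $K_{ij}/t^2$ converges to the exchange between the two cells, projected on their multiplets. By the Wigner-Eckart theorem this limit is a constant plus $S^{-2}\sum J_{vv'}m_0(v)m_0(v')\,\bS_i\cdot\bS_j$. By Eq.~\eqref{ferro}, Lemma 1 applies for small $t$.

The ground space in Fock space is thus one multiplet, with $(1-p)N_s$ particles and spin $I=SL^2=pN_s/2$. Its member with $S^z=(1-n)N_s/2=I\cos\theta$ is the unique ground state at the given $N_\uparrow,N_\downarrow$. Let $m(\br)=\langle S^z_\br\rangle$ in the highest-weight state. It is periodic by uniqueness, and close to $m_0$ by Lemma 1.

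Put $X=S^z_\br S^z_{\br'}$ and $Y=S^x_\br S^x_{\br'}+S^y_\br S^y_{\br'}$. In the highest-weight state, $\langle X\rangle\simeq m(\br)m(\br')$ and $\langle Y\rangle\simeq0$ by clustering. The operator $X+Y$ is a scalar, and $2X-Y$ is a tensor of rank two. Passing to the state with $S^z=I\cos\theta$ leaves the first expectation unchanged. It multiplies the second by
\[
\frac{3I^2\cos^2\theta-I(I+1)}{I(2I-1)}=\frac{3\cos^2\theta-1}{2}+O(L^{-2}).
\]
Hence $\langle X\rangle\simeq\cos^2\theta\,m(\br)m(\br')$ and $\langle Y\rangle\simeq\sin^2\theta\,m(\br)m(\br')$. The ground state is real, so $\langle S^-_\br S^+_{\br'}\rangle=\langle Y\rangle$. Equation~\eqref{map} completes the proof. \eop

The parity of $\phi$ under cell translations follows from the odd width and even height of the cell. What remains is a problem about finitely many spins, for which we use the Lieb-Mattis theorem \cite{LM}. A connected bipartite Heisenberg antiferromagnet has one ground multiplet, whose spin $S$ is the difference between the summed spins of the two classes. In each sector $|S^z|\le S$, all coefficients of the ground state are positive after the Marshall sign change. If $S>0$, then $\langle S^z_v\rangle$ in the highest-weight state is proportional to $\langle S,S|S^+_v|S,S-1\rangle$. It therefore has one strict sign on the first class and the opposite sign on the second.

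We begin with the nearly uniform lattice.

\emph{Proof of Theorem 1.} The cell is $0\le x<d$, $0\le y<w$. The bonds from $x=1$ to $x=2$ are dimers with $T=\frac18$ in even rows, and have $\tau=\kappa$ in odd rows. All other bonds have $\tau=1$. Thus $2w+d$ of the $2dw$ bonds per cell differ from $t$. Choose $\mu<\mu_c(\frac18)$, so that all $w/2$ dimers are polarized and $p=1/(2d)$.

Assign to a site the class $(-1)^{x+y}$ if $x\le1$, and $-(-1)^{x+y}$ if $x\ge2$. Both sites of each dimer have class $-1$. Every bond outside the column of dimers joins opposite classes. This includes the bonds between cells, because $d$ is odd and $w$ is even.

At $\kappa=0$ the Heisenberg model of the cell is thus connected and bipartite. The two classes have equally many sites, but each dimer carries only one spin, so $S=w/4$. By the Lieb-Mattis theorem, $m_0$ has the sign of the class, up to an overall sign. These properties persist for small $\kappa>0$, and every term in Eq.~\eqref{ferro} is negative. Apply Lemma 2 with $\delta<\min|m_0|$. The envelope has one sign for $x\le1$, the other for $2\le x<d$, and is odd under $x\to x+d$. After reversing $\phi$ if necessary, this is Eq.~\eqref{sign}. \eop

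Theorem 1 does not control the size of $\phi$ at small $p$, and it uses a different lattice for each polarization. The next construction removes both restrictions.

\emph{Proof of Theorem 2.} \emph{Comb} $b$ consists of the spine $x=3b$, its vertical bonds, and the bonds from the spine to the arms $(3b\pm1,y)$ with $y$ odd. These bonds have $\tau=1$. \emph{Wall} $b$ consists of the bonds from $x=3b+1$ to $x=3b+2$. They are dimers in even rows. In odd rows they join two arms and have $\tau=\lambda\kappa$. Every remaining bond joins a dimer to a comb and has $\tau=\lambda$.

Let $M=3^k$ and fix $0<T_0<\dots<T_k\le\frac18$. The dimers of wall $b$ have hopping $T_v$, where $3^v=\gcd(b,M)$. A cell consists of the rows $0\le y<w$ of the combs and dimers with $0\le b<M$, where $w$ is even.

For $\mu_c(T_{j-1})<\mu<\mu_c(T_j)$, exactly the walls with $3^j\,|\,b$ are polarized. Their spacing is $d=3^{j+1}$, so $p=1/(2d)$ and $Q=\pi/d$. We take $w$ large and then, in this order, $\kappa$, $\lambda$, $t$ and $\eps$ small. There are finitely many $j$, so one choice serves for all. The cell is analyzed in three steps of degenerate perturbation theory.

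(i) At $\lambda=0$ the combs decouple. The odd spine sites of a comb form one class, with $w/2$ sites, and the other class has $3w/2$ sites. So the comb has a spin $\bS_b$ of length $w/2$. Its highest-weight profile $\chi$ is symmetric about the spine and sums to $w/2$. It is positive on the larger class, since the smaller one can contribute at most $w/4$. The even spine sites also contribute at most $w/4$. Hence
\begin{equation}
\alpha=\frac1{3w}\sum_{\rm spine}|\chi|,\qquad
\beta=\frac1{3w}\sum_{\rm arms}\chi
\qquad\text{obey}\qquad
\alpha+\beta\ge\tfrac16,\quad\beta\ge\tfrac1{12}.
\label{ab}
\end{equation}

(ii) At order $\lambda^2$, with $\kappa=0$, each polarized wall joins its two combs into a block. The dimer spins $\mathbf s_i$ touch only sites with $\chi>0$. The block Hamiltonian is therefore $\sum_iB_i\,\mathbf s_i\cdot(\bS_b+\bS_{b+1})$, with $B_i>0$. By the Lieb-Mattis theorem it has one ground multiplet, of spin $3w/4$, which overlaps the configuration with both combs up and all dimers down. The length of $\bS_b+\bS_{b+1}$ is conserved, so it equals $w$. The $w/2$ dimer spins must then add up to $w/4$. The projection theorem gives, in the highest-weight state,
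\[
\langle S^z_b\rangle=\langle S^z_{b+1}\rangle=g\,\frac w2,\qquad
g=\frac{3w+3}{3w+4},\qquad
\langle s^z_i\rangle=-\frac12\,\frac{3w}{3w+4}.
\]
Each of the other combs forms a block by itself.

(iii) At order $\kappa^2$, the bonds between arms inside a block add constants. The others couple the block spins $\mathbf L_a$, of lengths $\ell_a$, into an open antiferromagnetic chain. Successive double blocks are separated by $3^j-2$ single combs, an odd number. Label the blocks alternately by $e_a=\pm1$, with $e_a=+1$ on the double blocks. The chain has one ground multiplet, of spin
\[
S=\sum_ae_a\ell_a=\frac{M}{3^j}\Big(\frac{3w}4-\frac w2\Big).
\]
Thus $2S$ equals the number of polarized dimers, as required.

With $\mathbf n_a=e_a\mathbf L_a/\ell_a$, the chain Hamiltonian is $-\sum J_a\,\mathbf n_a\cdot\mathbf n_{a+1}$. The $J_a$ are positive and differ by at most a factor $g$. Since $1\le\mathbf n_a^2\le1+2/w$, comparison with the N\'eel product state gives
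\[
\sum_aJ_a\big\langle(\mathbf n_a-\mathbf n_{a+1})^2\big\rangle\le\frac4w\sum_aJ_a .
\]
So all $\langle n^z_a\rangle$ agree within $O(w^{-1/2})$, with constants depending only on $M$. In the highest-weight state $\sum_ae_a\ell_a\langle n^z_a\rangle=S$, and $S\ge w/4$. It follows that $\langle n^z_a\rangle=1+O(w^{-1/2})$.

For small $\kappa$ and $\lambda$ the cell therefore has one ground multiplet. Up to factors as close to one as we wish, $m_0=e_a\chi$ on the combs of block $a$, and $m_0=-\frac12$ on each polarized dimer. Between vertical neighbors, the exchange bonds join an odd and an even spine site of the same comb, or an arm of a double block and a polarized dimer. Between horizontal neighbors they join arms of the last comb, with $e_a=-1$, to arms of the first, with $e_a=+1$. All terms in Eq.~\eqref{ferro} are thus negative, and Lemma 2 applies.

On comb $b$ the sign of $\chi$ is $(-1)^{b+x+y}$. The label $e_a$ reverses across unpolarized walls and is unchanged across polarized ones. Hence $\phi$ changes sign only at the polarized walls. Equation~\eqref{sign} holds on all sites except those of the unpolarized dimers, which are fewer than one third. We may also arrange that $|\phi-\phi_0|\le1/(50M)$ everywhere. Here $\phi_0=\sigma(x)|\chi|$ on the combs, $\phi_0=\sigma(x)/4$ on the polarized dimers, and $\phi_0=0$ elsewhere.

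The transform $\hat\phi_0$ vanishes unless $q_x$ is an odd multiple of $Q$. Summing over the $d/3$ combs between two nodes gives
\begin{equation}
d\,|\hat\phi_0(\mathbf q)|\le\frac{3(\alpha+\beta|\cos q_x|)}{|\sin(3q_x/2)|}+\frac14,
\qquad
d\,|\hat\phi_0(Q,0)|\ge\frac{3(\alpha+\beta\cos Q)}{\sin(3Q/2)} .
\label{four}
\end{equation}
The term $\frac14$ bounds the dimers, which at $(Q,0)$ add in phase with the combs. By Eq.~\eqref{ab} and $Q\le\pi/9$, we have $|\hat\phi_0(Q,0)|\ge\cos Q/(3\pi)>0.099$. As $1/(50M)<0.007$, this proves $|\hat\phi(\pm Q,0)|>0.09$.

Finally let $j\ge2$, so that $\cos Q>0.99$ and $\sin(3Q/2)<0.174$. Consider an odd multiple $q_x\ne\pm Q$. If $q_x=\pm Q\pm2\pi/3$, the denominators in Eq.~\eqref{four} are equal and $|\cos q_x|<0.6$. The second fraction then exceeds the first by at least $3\beta(0.39)/0.174>0.55$. Otherwise $|\sin(3q_x/2)|\ge\sin(9Q/2)>2.8\sin(3Q/2)$, and the excess is at least $3(\alpha+\beta)(0.63)/0.174>1.8$. In both cases $|\hat\phi_0(Q,0)|-|\hat\phi_0(\mathbf q)|>0.3/d$, and the same holds where $\hat\phi_0(\mathbf q)=0$. Replacing $\phi_0$ by $\phi$ costs at most $2/(50M)\le0.12/d$. \eop

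These ground states give a precise form to the intertwined order reported in Ref.~\cite{VRZ}. By Eqs.~\eqref{pair} and \eqref{dens}, both orders are present for $0<|1-n|<p$. They have a common envelope, and the ratio of their strengths is exactly $4\cot^2\theta$. They compete for weight, but they cannot have different nodes, since they are components of the same pseudospin pattern. The magnetization $\langle n_{\br\uparrow}-n_{\br\downarrow}\rangle$ is close to $\frac12$ on the polarized dimers and close to zero elsewhere, so the excess atoms lie on the nodal lines. There is one such atom for every two rows, which explains why $Q$ is $2\pi p$ rather than $\pi p$. The condensate also has an $\eta$ component $|\hat\phi(\pi,\pi)|=p/2$, which in Theorem 2 vanishes relative to the LO component as $p\to0$.

In summary, we have proved that a uniform on-site attraction can produce an LO superfluid with intertwined checkerboard order in two dimensions, at high density and arbitrarily small polarization. The result holds for the many-body ground state in the thermodynamic limit. It applies to lattices that are uniform except on a small fraction of the bonds, and to a lattice on which the pairing wave vector follows the polarization through as many steps as desired.

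The theorems do not cover the uniform lattice at $U=-4t$ studied in Ref.~\cite{VRZ}. They require strong attraction and weak links between cells, with thresholds that we have not estimated, and they apply for $|1-n|\le p$. The superlattice also fixes the possible positions of the nodal lines, while the polarization selects which of them are used. Whether the lines form spontaneously when all hoppings are equal remains an open mathematical problem. Through Eq.~\eqref{map}, our results also give long-range antiphase stripe order in the doped repulsive Hubbard model on the same lattices.

\end{document}
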